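# Exactly solvable transport problem on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact mean cost of optimal transport on a directed ring with randomly placed shortcuts. The numbers of shortcuts, sources and sinks, and the amounts supplied and demanded, are all arbitrary. The cost is a single integral in which the supplies and the network enter through separate factors. We solve the same problem for the ring with a central site introduced by Dorogovtsev and Mendes, whose scaling function is the case of one source and one sink. For $r$ sources and $r$ sinks we obtain explicit crossover functions for both networks. When shortcuts are numerous, the ratio of the two costs grows logarithmically under light traffic and tends to $4/3$ under heavy traffic.

---

Watts and Strogatz [1] showed that a few random shortcuts suffice to shrink the distances in a large ring lattice. In the version of their model due to Newman and Watts [2], a ring of $n$ sites is left intact and shortcuts are added between random pairs of sites. For large $n$, the mean distance $\bar\ell$ divided by $n$ depends only on the mean number of shortcuts. This crossover has been studied by series expansion [2], by mean-field theory [3], and through exact relations between path-length distributions [4]. Barbour and Reinert [5] proved a limit law for the distance when the number of shortcuts is large.

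Dorogovtsev and Mendes [6] described the whole crossover by replacing the shortcuts with a single centre. For a directed ring whose sites are attached to the centre with probability $p$, they found the distribution of distances and, as $n\to\infty$ with $\rho=pn$ fixed,

$$
\frac{\bar\ell}{n}\to\frac{2\rho-3+(\rho+3)e^{-\rho}}{\rho^2}. \tag{1}
$$

All these results concern one source and one destination. A network that distributes a commodity has many of both. The mean distance then no longer gives the cost, because sources can exchange destinations. Exact mean optimal costs are known in one-dimensional geometries without shortcuts [7], and on the complete bipartite graph with independent exponential costs [8]. For random points on networks, approximate estimators have been proposed [9]. We know of no earlier exact solution of this problem on a small-world network. Here we extend Eq. (1) to arbitrary supplies and demands, and then solve the same problem with independent shortcuts in place of the centre.

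We consider two networks, both built on a ring of $n$ sites joined by unit links pointing in one direction. In the *central model* of Ref. [6], each site is joined to the centre with probability $p$ by an undirected link of length $1/2$. We write $q$ for the number of these links. In the *shortcut model*, $m$ undirected unit links join independent, uniformly chosen sites. To compare the models we take $m$ binomial with parameters $n$ and $p/2$, so that both have on average $\rho$ points of attachment on the ring.

Place $N\ge2$ *terminals* at independent uniform sites. Terminal $i$ has a real supply $b_i$, negative for a sink, and $\sum_i b_i=0$. The cost $W(b)$ is the least possible sum of amount times distance, over all ways of delivering the supplies to the sinks. Links have unlimited capacity. For $b=(1,-1)$, the cost is the shortest distance between two random sites.

We work on a continuous ring of unit circumference, where the added links have zero length. All $M$ marked points are independent and uniform, with $M=N+q$ or $M=N+2m$. To compare with the lattice, round these points to sites. They fall on different sites except with probability at most $M(M-1)/2n$. When they do, each lattice distance differs from $n$ times the continuous one by at most $3$ in the central model and $2m+1$ in the shortcut model. In all cases the difference is at most $n$. Hence, for fixed $q$ or $m$,

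$$
\bigl|\overline W_{\rm lattice}-n\overline W\bigr|\le M^2\sum_i(b_i)_+ , \tag{2}
$$

where a bar denotes the mean and $x_+=\max(x,0)$. The continuous ring thus gives the exact scaling limit.

The supplies will enter through one function only. With $b(A)=\sum_{i\in A}b_i$, put

$$
\beta(s)=\sum_{A\subseteq\{1,\dots,N\}}s^{|A|}(1-s)^{N-|A|}\,b(A)_+ . \tag{3}
$$

This is the mean surplus on an arc of length $s$. It is also the mean deficit on that arc, so $\beta(s)=\beta(1-s)$. Throughout, $w=s(1-s)$. For a single pair, $\beta=w$.

The central model is the easier one. For $q\ge1$ the network consists of $q$ loops through the centre, and $q=0$ is equivalent to $q=1$. On a loop of length $a$, let $S(t)$ be the total supply in its initial part of length $t$. The flow along the loop is $S(t)$ plus a constant and must be nonnegative. The cheapest choice is $S(t)-\min S$. Since $S(t)$ has mean zero, the mean cost of the loop is $a$ times the mean of $-\min S$.

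Kac's formula [10] states that if given real numbers are put in uniformly random order, with partial sums $S_1,S_2,\dots$, then the mean of $\max(0,S_1,S_2,\dots)$ is $\sum_j\overline{(S_j)_+}/j$. A nonempty set $A$ consists of the first $|A|$ terminals of the loop with probability $\int_0^a|A|s^{|A|-1}(1-s)^{N-|A|}ds$. The mean of $-\min S$ is therefore $\int_0^a\beta(s)\,ds/s$.

For $q\ge2$, each loop length has density $(q-1)(1-a)^{q-2}$. Summing over the loops gives

$$
\overline W^{\,\rm c}_q=\int_0^1\beta(s)\left[(1-s)^q+qs(1-s)^{q-1}\right]\frac{ds}{s}, \tag{4}
$$

which also holds for $q=0,1$. In the scaling limit $q$ is Poisson with mean $\rho$, and

$$
\overline W^{\,\rm c}(\rho)=\int_0^1\beta(s)\,(1+\rho s)\,e^{-\rho s}\,\frac{ds}{s}. \tag{5}
$$

Setting $\beta=w$ returns Eq. (1).

The shortcut model does not separate into loops that can be optimized one at a time. Nevertheless, we shall prove that for every $m\ge0$, every $N$ and every $b$,

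$$
\boxed{\;\overline W_m=\int_0^1\beta(s)\,g_m(s)\,\frac{ds}{s},\qquad g_m(s)=\frac{1-(1-2w)^{m+1}}{2(m+1)w}.\;} \tag{6}
$$

This is our main result. The mean cost is piecewise linear in $b$, and we determine it from the jumps of its gradient. This strategy is borrowed from the wall-crossing formulas for Hurwitz numbers [11]. The proof has four steps: we (i) describe the optimal flows by trees, (ii) show that a suitable weight of these trees does not depend on $b$, (iii) express the jumps through this weight, and (iv) evaluate them.

(i) Contract each shortcut to a vertex, and call the $M$ marked points *ports*. A terminal has one port and a shortcut has two. The arcs between successive ports are the edges of a directed graph. The cyclic order of the ports is uniform among the $(M-1)!$ possibilities. For now, give the edges independent exponential lengths $l_e$ of mean one. Their sum has mean $M$ and is independent of their ratios, which are those of the original model. This change therefore multiplies the mean cost by $M$.

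For later induction, let $J$ be any nonempty set of terminals whose supplies sum to zero, and let $C$ be any set of shortcuts. The hyperplanes $b(A)=0$, with $\emptyset\ne A\subsetneq J$, will be called *walls*. They divide the space of supplies into open *chambers*. If $|J|=1$, there is one chamber, $b=0$. For $b$ in a chamber, call a directed tree on $J\cup C$ *admissible* if, for each edge, the set $Y$ of terminals on its tail side satisfies $b(Y)>0$ or $Y=J$.

To interpret this condition, give each shortcut a sufficiently small positive demand, choosing these demands to have distinct subset sums. Share their total equally among the terminals as extra supply. The perturbed supplies $\tilde b$ have a nonzero sum on every nonempty proper set of vertices. A tree carries exactly one signed flow with these supplies, equal on each edge to the total supply on its tail side. The tree is admissible exactly when this flow is positive on every edge.

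Suppose that $b$ moves along a short segment from $b^-$ to $b^+$, with $b(A)$ increasing, through a point $b^0$ that lies on the wall $b(A)=0$ and on no other wall. Put $A'=J\setminus A$. The restrictions of $b^0$ to $A$ and $A'$ lie in chambers. Define a *split* to be a pair of trees, admissible for these restrictions, on $A\cup C_1$ and $A'\cup C_2$, where $C_1,C_2$ partition $C$.

Along the segment, $\tilde b(X)$ changes sign only for the sets $X=A\cup C_1$ and their complements. These changes occur for one $C_1$ at a time. When $\tilde b(X)=0$, trees on $X$ and its complement carry positive flows exactly when they form a split. Let $\chi^\pm(T)$ be the indicator that a tree $T$ is admissible for $b^\pm$. Adding up the changes gives

$$
\chi^+(T)-\chi^-(T)=\sum_{e\in T}\pm\,\mathbf 1\{T-e\text{ is a split}\}, \tag{7}
$$

with the plus sign when $e$ points from the side of $A$ to the side of $A'$.

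Now take all the terminals and shortcuts. By linear programming duality, $W$ is the maximum of $-\sum_i b_i\phi_i$ over *heights* $\phi$ on the vertices that are *feasible*, meaning

$$
\phi_{{\rm head}(e)}-\phi_{{\rm tail}(e)}\le l_e\quad\text{for all } e. \tag{8}
$$

Heights are considered up to a common shift. Call an edge *tight* if equality holds in Eq. (8). Feasible heights are optimal exactly when their tight edges carry a nonnegative flow with the given supplies. Almost surely, tight edges never form a cycle, even with directions ignored, since a signed sum of lengths would then vanish.

The support of a flow with supplies $\tilde b$ must connect all the vertices. Hence there is a unique feasible $\phi$ whose tight edges form an admissible spanning tree. It depends only on the chamber. Letting the small demands tend to zero shows that it is optimal for $b$. Thus $W$ is linear in each chamber, with gradient $-\phi$.

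At a crossing $\tilde b(X)=0$, the support of a flow is either connected or has $X$ and its complement as components. The optimal heights therefore form a point, or a segment along which $X$ moves rigidly relative to its complement. The ends of this segment are the optimal heights before and after the crossing, with $X$ lower afterwards. Its interior consists of the feasible heights whose tight edges form a split with first part $X$. Summing over $C_1$, we find that the gradient of $W$ jumps across the wall by $\tau\mathbf 1_A$. Here $\tau$ is the total length of the set of feasible heights whose tight edges form a split, measured by the relative shift of the two trees.

(ii) Deleting the edges that are not tight cuts the cyclic order of the ports into lists. This suggests the following object. A *cell* on $J\cup C$ consists of

- a division of its ports into ordered lists, such that the edges joining consecutive ports form an admissible tree;
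- a height for each vertex, strictly increasing along the edges;
- for each list, a number called its *top*, larger than the height of its last port.

We measure cells by counting the divisions into lists and using Lebesgue measure for the heights and tops.

Counting edges shows that there are $|C|+1$ lists. The *bottom* of a list is the height of its first port. Every shortcut has an incoming edge, because it has a positive demand in $\tilde b$. The bottoms are therefore heights of different vertices.

Each list occupies the interval from its bottom to its top. Let $k(t)$ be the number of these intervals containing $t$. We call $k$ the *profile* of the cell. Outside a null set of cells, it has steps $\pm1$ and is positive on exactly one bounded interval. Define

$$
\sigma(k)=\int k(t)\,dt,\qquad \omega(k)=\prod_{\text{steps }t\text{ except the first}}k(t-).
$$

We call $\sigma$ the *volume*. Write $dk$ for summation over sequences of up and down steps together with Lebesgue integration over their positions.

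We claim that, **in every chamber**, the measure on cells induces the measure

$$
2^{|C|}\,|C|!\;\sigma(k)^{|J|-1}\,\omega(k)\,dk \tag{9}
$$

on profiles with $|C|+1$ up steps.

First let all terminals but one be sinks, which includes the case $|J|=1$. A tree is then admissible exactly when it points away from the remaining terminal. That terminal starts the lowest list, and no other terminal starts a list. Each shortcut has one port at the start of a list and its other port inside another list.

Given the profile, we must choose which interval ends at each down step. We must also choose which interval contains the other port at each up step after the first. These choices give $\omega(k)$. Labelling the shortcuts and their ports gives $2^{|C|}|C|!$. Each sink may lie anywhere on the intervals and contributes a factor $\sigma$. All choices are allowed, since every vertex except the root then has exactly one incoming edge, which comes from a lower vertex. This proves Eq. (9) in one chamber.

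We now use induction on $|J|$. Any two chambers are connected by crossings of the kind described in (i), so it suffices to show that such a crossing leaves the profile density unchanged.

Insert Eq. (7) into the measure on cells. In a term with a plus sign, cut the list containing $e$ at the height $t$ of the head of $e$. This gives cells on $A\cup C_1$ and $A'\cup C_2$, in which a top of the first and a bottom of the second both equal $t$. The operation is reversible and preserves the integration variables. The two profiles satisfy $k_1+k_2=k$, with a down step of $k_1$ and an up step of $k_2$ cancelling at $t$. We call this a *switch* $1\to2$. Terms with a minus sign give switches $2\to1$.

Apply the induction hypothesis to both cells, and sum over the partitions of $C$ using $\binom{|C|}{|C_1|}|C_1|!\,|C_2|!=|C|!$. The change in the density at $k$ is

$$
2^{|C|}|C|!\int dt\left(\sum_{1\to2}-\sum_{2\to1}\right)\omega(k_1)\,\omega(k_2)\,\sigma_1^{|A|-1}\sigma_2^{|A'|-1}. \tag{10}
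$$

The sums run over decompositions of $k$ with one switch, at $t$, and $\sigma_i=\sigma(k_i)$. Since $\sigma_1=\sigma(k)-\sigma_2$, it is enough to show that expression (10) vanishes when its powers of $\sigma_1,\sigma_2$ are replaced by $e^{\lambda\sigma_2}$, for every $\lambda\neq0$.

For this purpose introduce vectors $e_*,e_0,e_1,e_2,\dots$. Here $e_*$ describes a profile that has not begun, $e_0$ one that has ended, and $e_j$ one whose current value is $j$. Define operators by

$$
\begin{aligned}
Ue_j&=je_{j+1}, & De_j&=je_{j-1}, & Ke_j&=je_j, & He_j&=2je_j,\\
Ue_*&=e_1, & De_*&=0, & Ke_*&=0, & He_*&=e_0 .
\end{aligned}
$$

Acting on the basis vectors gives

$$
[D,U]=H,\quad [H,U]=2U,\quad [H,D]=-2D,
$$
$$
[K,U]=U,\quad [K,D]=-D,\quad [K,H]=0 .
$$

On the tensor product of two copies, put $R=D_1U_2+U_1D_2-\tfrac12H_1H_2$. These relations imply

$$
[R,U_1+U_2]=[R,D_1+D_2]=0,\qquad [K_2,R]=D_1U_2-U_1D_2 . \tag{11}
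$$

The operator $R$ is the cross term of the $sl_2$ Casimir operator. The same symmetry is used in duality theory for the Moran model [12]; here we need the additional state $e_*$.

Read the fixed profile $k$ from low to high $t$, starting from $e_*\otimes e_*$. Apply $U_1+U_2$ at each up step, $D_1+D_2$ at each down step, and $e^{\lambda K_2\Delta t}$ over each intervening stretch $\Delta t$. Let $\langle O\rangle_t$ be the final coefficient of $e_0\otimes e_0$ when an extra operator $O$ is inserted at $t$. The matrix elements of $U$ and $D$ produce exactly the weights $\omega(k_1)\omega(k_2)$. The quantity that must vanish is therefore $\int\langle D_1U_2-U_1D_2\rangle_t\,dt$.

By Eq. (11), $\langle R\rangle_t$ is continuous across the steps, and between them

$$
\frac{d}{dt}\langle R\rangle_t=-\lambda\,\langle D_1U_2-U_1D_2\rangle_t . \tag{12}
$$

Before the first step, $\langle R\rangle_t=0$, because $R(e_*\otimes e_*)=-\frac12e_0\otimes e_0$ is annihilated by $U_1+U_2$. After the last step, the state is a combination of $e_0\otimes e_0$, $e_0\otimes e_*$ and $e_*\otimes e_0$, all of which are annihilated by $R$. So the integral of Eq. (12) is zero, and Eq. (9) is proved.

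(iii) We next compute the mean of $\tau$. Take feasible heights whose tight edges form a split, and delete the other edges. Define the top of each resulting list as the height of its last port plus the length of the deleted edge that follows. We obtain two cells, analogous to the Voronoi cells with delays used for random maps [13].

The lengths of the tree edges, together with the relative shift, determine the heights up to a common shift. The remaining lengths determine the tops. This change of variables has unit Jacobian, and $\sum_el_e=\sigma_1+\sigma_2$.

Conversely, to build a ring from two cells we must order their lists cyclically. By Eq. (8), the only requirement is that the top of each list exceed the bottom of the next. If $k=k_1+k_2$ is the total profile, the number of such orders is

$$
\Gamma(k)=\prod_{\text{down steps }t\text{ except the last}}\bigl[k(t-)-1\bigr]. \tag{13}
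$$

To see this, choose the successors of the lists in increasing order of their tops. At a top $t$ there are $k(t-)$ unused bottoms below $t$. Exactly one of them starts the chain already leading to the current list, and choosing it would close a cycle. That choice is forbidden until the last step, when it is forced.

Let $Z_m(\sigma_1,\sigma_2)$ be the density of the two volumes under the measure $\omega(k_1)\omega(k_2)\Gamma(k_1+k_2)\,dk_1dk_2$. The pairs of profiles are taken up to a common shift and have $m+2$ up steps in all. Equations (9) and (13) give

$$
\bar\tau=\frac{2^m m!}{(M-1)!}\int_0^\infty\!\!\int_0^\infty e^{-\sigma_1-\sigma_2}\,\sigma_1^{|A|-1}\sigma_2^{N-|A|-1}\,Z_m\,d\sigma_1\,d\sigma_2 . \tag{14}
$$

In particular, the mean jump does not depend on where the wall is crossed.

(iv) It remains to find $Z=\sum_m x^mZ_m$, where $x$ is a formal variable. From now on $k_1,k_2$ denote the current values of the two profiles, and $k=k_1+k_2$. An up step of profile $i$ has weight $xk_i$, and a down step has weight $k_i(k-1)$. The exceptions are the first step of each profile and the last step overall, which have weight $1$. Between steps, the total volume grows by $k\,dt$.

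Suppose that profile 1 begins first, and consider the part before profile 2 begins. Let $P_k(v)\,dv/k$ be its total weight, integrated over its duration, when it ends at value $k$ with volume in $dv$. Decomposing at its last step gives

$$
P_k'=xP_{k-1}+kP_{k+1},\qquad P_k(0)=\delta_{k1},\qquad P_0=0 .
$$

The coefficient of $x^j$ vanishes for $k>j+1$, so these equations determine all coefficients recursively. Substitution verifies the solution

$$
P_k(v)=\frac{(xv)^{k-1}}{(k-1)!}\,e^{xv^2/2}. \tag{15}
$$

Now start from a state $(k_1,k_2)$ in which both profiles have begun. Let $u_1,u_2$ be the volumes still to come, and $u=u_1+u_2$. Let $F^{(j)}_{k_1,k_2}(u)\,du$ be the total weight of all continuations with volume in $du$, each multiplied by $u_1^j$. Decomposing at the next step and differentiating in $u$ gives

$$
\begin{aligned}
k\,\partial_uF^{(j)}_{k_1,k_2}={}&jk_1F^{(j-1)}_{k_1,k_2}
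+x\left[k_1F^{(j)}_{k_1+1,k_2}+k_2F^{(j)}_{k_1,k_2+1}\right]\\
&+(k-1)\left[k_1F^{(j)}_{k_1-1,k_2}+k_2F^{(j)}_{k_1,k_2-1}\right],
\end{aligned} \tag{16}
$$

with $F^{(j)}_{k_1,k_2}(0)=\delta_{k1}\delta_{j0}$. The solution is unique, by induction on the power of $x$, then on $k$, then on $j$. With $(a)_j=a(a+1)\cdots(a+j-1)$, it is

$$
F^{(j)}_{k_1,k_2}(u)=\frac{(k_1)_j}{(k)_j}\,u^{k+j-1}e^{xu^2/2}. \tag{17}
$$

Indeed, substituting Eq. (17) into Eq. (16) leaves the two identities

$$
k_1(k_1+1)_j+k_2(k_1)_j=(k+j)(k_1)_j,
$$
$$
k_1(k_1-1)_j+k_2(k_1)_j=k(k_1)_j-jk_1(k_1)_{j-1}.
$$

The moments in Eq. (17) show that $u_1/u$ has the beta distribution with parameters $k_1,k_2$. From the state $(k,1)$, the weight density of $(u_1,u_2)$ is therefore $k\,u_1^{k-1}e^{xu^2/2}$.

Put $L=\sigma_1+\sigma_2$ and join the two parts. The pairs in which profile 1 begins first contribute

$$
\int_0^{\sigma_1}\sum_{k\ge1}P_k(v)\,(\sigma_1-v)^{k-1}e^{x(L-v)^2/2}\,dv
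=e^{xL^2/2}\int_0^{\sigma_1}e^{-xv\sigma_2}\,dv .
$$

Adding the same expression with 1 and 2 exchanged, we find

$$
Z=L\,e^{xL^2/2}\,\frac{1-e^{-x\sigma_1\sigma_2}}{x\sigma_1\sigma_2},
\qquad
2^m m!\,Z_m=L^{2m+1}g_m(\sigma_1/L). \tag{18}
$$

In Eq. (14), set $\sigma_1=Ls$. The integral over $L$ is $\int_0^\infty L^Me^{-L}dL=M!$. Dividing by $M$ to return to the unit ring, we see that the gradient of $\overline W_m$ jumps across the wall $b(A)=0$ by $c_A\mathbf 1_A$, where

$$
c_A=\int_0^1s^{|A|-1}(1-s)^{N-|A|-1}g_m(s)\,ds .
$$

The function $\frac12\sum_Ac_A\,b(A)_+$, summed over nonempty proper subsets, has the same jumps, since each wall occurs twice in the sum. Its difference from $\overline W_m$ is therefore linear on the hyperplane $\sum_ib_i=0$. This difference is also invariant under permutations of the terminals, so it vanishes. By Eq. (3),

$$
\overline W_m=\frac12\int_0^1\beta(s)\,g_m(s)\,\frac{ds}{w}. \tag{19}
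$$

Finally, $1/w=1/s+1/(1-s)$, and both $\beta$ and $g_m$ are symmetric about $s=1/2$. This completes the proof of Eq. (6).

There is an independent check for all $b$. A single shortcut is the same as a centre with two links. Symmetrizing Eq. (4) at $q=2$ gives $\frac12\int_0^1\beta\,(1-w)\,ds/w$, which is Eq. (19) at $m=1$.

In the scaling limit, $m$ is Poisson with mean $\rho/2$. Averaging Eq. (6) gives the counterpart of Eq. (5) for independent shortcuts:

$$
\overline W(\rho)=\int_0^1\beta(s)\,\frac{1-e^{-\rho w}}{\rho w}\,\frac{ds}{s}. \tag{20}
$$

As an application, take $r$ unit sources and $r$ unit sinks, so that $W$ is the cost of the optimal assignment. The net supply on an arc of length $s$ is an integer $y$ with characteristic function $[1-4w\sin^2(\theta/2)]^r$. The identity $|y|=\pi^{-1}\int_0^{\pi/2}(1-\cos2y\psi)\sin^{-2}\psi\,d\psi$ then gives

$$
\beta(s)=\frac1{2\pi}\int_0^{\pi/2}\frac{1-(1-4w\sin^2\psi)^r}{\sin^2\psi}\,d\psi
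=\sum_{j=0}^{r-1}(-1)^j\binom r{j+1}\binom{2j}{j}w^{j+1}. \tag{21}
$$

Since $\int_0^1w^jds=(j!)^2/(2j+1)!$, Eq. (19) becomes the finite sum

$$
\overline W_m=\sum_{i=0}^m\sum_{j=0}^{r-1}\frac{(-1)^{i+j}\,2^{i-1}}{i+1}\binom mi\binom r{j+1}\binom{2j}j\frac{[(i+j)!]^2}{(2i+2j+1)!}. \tag{22}
$$

Its first values are

| | $m=0$ | $m=1$ | $m=2$ |
|---|---|---|---|
| $r=1$ | $1/2$ | $5/12$ | $16/45$ |
| $r=2$ | $5/6$ | $7/10$ | $379/630$ |
| $r=3$ | $11/10$ | $13/14$ | $101/126$ |

Let $\rho\to\infty$ at fixed $r$. We have $\int_0^1(1-e^{-\rho w})\,ds/s=\ln\rho+\gamma+o(1)$, where $\gamma$ is Euler's constant. Equation (21) also gives

$$
\int_0^1\left(\frac{\beta}{w}-r\right)\frac{ds}{s}=\sum_{j=1}^{r-1}\frac{(-1)^j}{j}\binom r{j+1}=-r\sum_{j=2}^r\frac1j .
$$

Equations (20) and (5) thus yield

$$
\overline W(\rho)=\frac r\rho\left[\ln\rho+\gamma-\sum_{j=2}^r\frac1j+o(1)\right],
\qquad
\overline W^{\,\rm c}(\rho)=\frac r\rho\,[2+o(1)] . \tag{23}
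$$

With independent shortcuts, the freedom to exchange destinations lowers the cost per source by a harmonic sum. With a centre, it saves nothing at this order.

A second crossover appears when $r$ and $\rho$ both grow, with $\rho/r\to\kappa\in(0,\infty)$. On the scale $s=y/r$, Eq. (21) tends to

$$
\beta_\infty(y)=\frac1{2\pi}\int_0^{\pi/2}\frac{1-e^{-4y\sin^2\psi}}{\sin^2\psi}\,d\psi .
$$

The Laplace transform of $\beta_\infty$ is $\lambda^{-3/2}(\lambda+4)^{-1/2}$. That of $\beta_\infty(y)/y$ is therefore $\Lambda(\lambda)=\frac12\bigl(\sqrt{1+4/\lambda}-1\bigr)$.

The bounds $\beta\le rw$ and $\beta\le\sqrt{rw}$ follow from Eq. (21) and the Cauchy–Schwarz inequality. They justify dominated convergence in Eq. (5), and in Eq. (20) after folding it onto $s\le1/2$. The two limits are $\Lambda(\kappa)-\kappa\Lambda'(\kappa)$ and $\kappa^{-1}\int_0^\kappa\Lambda\,d\lambda$, that is,

$$
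\overline W^{\,\rm c}\to\frac12\left(\sqrt{1+\frac4\kappa}-1\right)+\frac1{\sqrt{\kappa(\kappa+4)}}, \tag{24}
$$

$$
\overline W\to\frac12\left(\sqrt{1+\frac4\kappa}-1\right)+\frac2\kappa\,\operatorname{arsinh}\frac{\sqrt\kappa}2 . \tag{25}
$$

Under light traffic, $\kappa\gg1$, these behave as $2/\kappa$ and $(1+\ln\kappa)/\kappa$. Under heavy traffic, $\kappa\ll1$, they behave as $3/(2\sqrt\kappa)$ and $2/\sqrt\kappa$. In the latter regime, joining the points of attachment in random pairs costs only $4/3$ times as much as joining all of them to one centre.

To summarize, Eqs. (4) and (6) give the exact mean transport cost on the continuous directed ring, for arbitrary supplies, with either a centre or any number of independent shortcuts. Equations (5) and (20) are the corresponding scaling functions of the lattice models. They also make precise the resemblance between the two networks noticed in Ref. [6]: both costs are integrals of the same function $\beta$, and only the kernel differs.

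We close with one further consequence and one limitation. Extend the optimal heights along each arc with unit slope from its tail. These heights are the local prices of the commodity. Applying Eqs. (9) and (13) to a single cell shows that their profile has weight proportional to $e^{-\sigma}\sigma^{N-1}\omega(k)\Gamma(k)\,dk$. After rescaling to $\sigma=1$, this law depends on neither $b$ nor $N$. Thus, for any supplies off the walls, the price at a uniformly random point, measured from the lowest price, has exactly the distribution of the shortest distance between two random points.

The limitation is that our proof uses the direction of the ring. On an undirected ring a sink can be fed from both sides, and the description by lists no longer applies. Equation (6) is then an upper bound, and we have not found the exact cost for general supplies.

**References**

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

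[2] M. E. J. Newman and D. J. Watts, Phys. Rev. E **60**, 7332 (1999).

[3] M. E. J. Newman, C. Moore and D. J. Watts, Phys. Rev. Lett. **84**, 3201 (2000).

[4] R. V. Kulkarni, E. Almaas and D. Stroud, Phys. Rev. E **61**, 4268 (2000).

[5] A. D. Barbour and G. Reinert, Random Struct. Algorithms **19**, 54 (2001); Electron. J. Probab. **11**, 1234 (2006).

[6] S. N. Dorogovtsev and J. F. F. Mendes, cond-mat/9907445; Europhys. Lett. **50**, 1 (2000).

[7] S. Caracciolo and G. Sicuro, arXiv:1406.7565; S. Caracciolo, M. D'Achille and G. Sicuro, arXiv:1707.05541.

[8] G. Parisi, cond-mat/9801176; S. Linusson and J. Wästlund, Probab. Theory Relat. Fields **128**, 419 (2004); C. Nair, B. Prabhakar and M. Sharma, Random Struct. Algorithms **27**, 413 (2005).

[9] Y. Zhai, S. Shen and Y. Ouyang, arXiv:2409.18292.

[10] M. Kac, Duke Math. J. **21**, 501 (1954); see also F. Spitzer, Trans. Amer. Math. Soc. **82**, 323 (1956).

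[11] S. Shadrin, M. Shapiro and A. Vainshtein, Adv. Math. **217**, 79 (2008); R. Cavalieri, P. Johnson and H. Markwig, J. Algebraic Combin. **32**, 241 (2010).

[12] G. Carinci, C. Giardinà, C. Giberti and F. Redig, Stochastic Process. Appl. **125**, 941 (2015).

[13] G. Miermont, Ann. Sci. Éc. Norm. Supér. **42**, 725 (2009).
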